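\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\begin{center}
\Large\bf Strength of fibers on a random graph with local load sharing
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study analytically a fiber bundle with uniformly distributed thresholds and local load sharing on a ring with random connections, each site having co-ordination number $z$. For $z=3$ we prove that the critical stress stays non-zero in the thermodynamic limit, and that the surviving fraction jumps at the collapse. For large $z$ we obtain the exact first correction to mean field theory, $\sigma_c=\frac14-(\frac54-\ln2-\ln^22)/z+o(1/z)$. In the same limit we derive the square root law for the surviving fraction and the mean field avalanche size distribution.
\end{abstract}

\section{Introduction}

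When one part of a loaded structure or a supply network gives way, its burden passes to the others, and a small accident may grow into a general collapse. The fiber bundle model \cite{daniels,review} is the simplest setting in which to ask how much load such a system can bear.

In this model $N$ fibers with random thresholds support a total load $N\sigma$. Under global load sharing (GLS) all survivors carry the same load. For thresholds uniform on $[0,1]$, the surviving fraction $\rho$ then obeys $\sigma=\rho(1-\rho)$. The bundle collapses at $\sigma_c=1/4$, with $\rho-\frac12=(\sigma_c-\sigma)^{1/2}$, and avalanches of size $\Delta$ occur with frequency proportional to $\Delta^{-5/2}$ \cite{hh}. Under local load sharing (LLS) only the neighbours of a broken fiber take up its load. On a chain a rare weak region then destroys the bundle, and $\sigma_c$ vanishes as $1/\ln N$ \cite{chain}.

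Simulations indicate that long range connections restore the GLS behaviour. Kim, Kim and Jeong \cite{kim} observed this on complex networks and supported it by a mean field theory with two fitted parameters. Divakaran and Dutta \cite{dd} added one random connection per site to a ring. From finite size scaling they reported $\sigma_c=0.173$, a continuous vanishing $\rho\propto(\sigma_c-\sigma)^{1/2}$, and the avalanche exponent $5/2$. Later numerical work found a crossover to GLS with increasing dimension \cite{sinha} and with increasing rewiring of a lattice \cite{batool}. Burkholz and Schweitzer \cite{bs} derived a recursion for the load distribution on locally tree-like graphs, which they iterated numerically. We know of no proof that the strength on such a graph survives the limit $N\to\infty$, and of no formula for its difference from $1/4$.

In this paper we supply both. We prove that the bundle of Ref.~\cite{dd} has a non-zero strength, and we show that its surviving fraction cannot vanish continuously. We then let the co-ordination number grow and solve the model through first order in $1/z$.

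\section{The model}

The graph is built as follows, with $N$ even and $z=q+2\ge3$.

\noindent$\bullet$ The $N$ sites form a ring, whose links are the direct connections.

\noindent$\bullet$ Each site has $q$ further ends. The $qN$ ends are paired uniformly at random to form the random connections. Loops are ignored, and multiple connections count separately.

For $z=3$ this is the graph of Ref.~\cite{dd}, except that ring neighbours may be paired. At fixed $z$ the probability of having no loops or multiple links stays bounded away from zero \cite{wormald}. Every statement that holds with probability tending to one as $N\to\infty$ (``whp'') therefore also holds when such links are forbidden.

The fiber at site $i$ has a load $x_i$ and a threshold $t_i$. The thresholds are independent and uniform on $[0,1]$. Starting from zero load, the bundle evolves by these rules.

\noindent$(i)$ A fiber has \emph{failed} once $x_i$ reaches $t_i$. It \emph{breaks} when its load is handed on in $k_i\le z$ equal shares. One share goes along each random connection to an unbroken fiber, and one goes to the nearest unbroken fiber on each side of the ring.

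\noindent$(ii)$ Failed fibers are broken one at a time, and they can receive shares while they wait. Any order is allowed that does not use the thresholds of unfailed fibers or the random connections not yet used. Repeated sweeps of the ring are an example.

\noindent$(iii)$ A state with no waiting fiber is \emph{stable}. In a stable state the loads of all survivors are raised at a common rate until the next failure starts an avalanche. We write $f$ for the accumulated common increase.

\noindent$(iv)$ The critical stress $\sigma_c$ is the value of $\sigma$ at which the last avalanche starts.

For example, when $z=3$ the first fiber of a random pair to break gives away three thirds of its load, and the second gives away two halves. The total load $N\sigma$ is conserved. Since $d\sigma=\rho\,df$, we always have $f\ge\sigma$.

We first consider the critical stress. The following inequality holds in every sample and for every order of breaking.

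\medskip\noindent{\bf Lemma 1.} {\it Let $S$ be the set of the first $n<N$ broken fibers, and let $d_i$ be the number of links from $i\in S$ to sites outside $S$. When these $n$ fibers have broken,}
\begin{equation}\label{cut}
\sum_{i\in S}t_id_i\le zn\sigma .
\end{equation}
{\it Proof.} The fibers outside $S$ have been unbroken throughout. Each has received $f\ge\sigma$ from outside the bundle. Each has also received a share of at least $t_i/z$ along every link to a site $i\in S$. Hence $N\sigma\ge(N-n)\sigma+\sum_{i\in S}t_id_i/z$. $\square$

\medskip\noindent{\bf Theorem 1.} {\it For $z=3$ and every $\sigma>0$,
\[
{\rm Prob}(\sigma_c\le\sigma)\le N^3\exp\Big[-\frac N2\Big(\ln\frac{120}{89}-30\sigma\Big)\Big].
\]
In particular, $\sigma_c>0.009$ except with probability at most $N^3e^{-0.014N}$.}

\medskip\noindent{\it Proof.} We use a first moment count, as Bollob\'as did for unweighted cuts \cite{boll}. Put $n=N/2$. If $\sigma_c\le\sigma$, some set $S$ of size $n$ satisfies (\ref{cut}). By Markov's inequality this has probability at most
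\[
e^{30n\sigma}\sum_{|S|=n}\E\exp\Big(-10\sum_{i\in S}t_id_i\Big).
\]
Fix $S$ and a subset of it of size $j$. The probability that exactly these sites of $S$ have their random partners outside $S$ is zero or
\[
\frac{n!}{(n-j)!}\,\frac{[(n-j-1)!!]^2}{(2n-1)!!}\le\frac{n!}{(2n-1)!!}=\frac{2^n}{\binom{2n}{n}}\le(N+1)2^{-n}.
\]
Also $\E e^{-10dt}\le g_d$, where $g_0=1$ and $g_d=1/(10d)$. Let $r_i$ be the number of ring neighbours of $i$ outside $S$. Summing over the subsets bounds the expectation by $(N+1)\prod_{i\in S}w_{r_i}$, where $w_r=(g_r+g_{r+1})/2$. Explicitly,
\[
w_0=11/20,\qquad w_1=3/40,\qquad w_2=1/24 .
\]
Give each site of $S$ an extra weight $\lambda=8/5$ and each other site a weight $\mu=75/89$. This multiplies every term by $(\lambda\mu)^n=(120/89)^n$. Summed over their lengths, a run of $S$ on the ring and a run of its complement have weights
\[
\lambda w_2+\frac{\lambda^2w_1^2}{1-\lambda w_0}=\frac{14}{75},\qquad\frac{\mu}{1-\mu}=\frac{75}{14},
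\]
whose product is one. A set is specified by the first site of one run ($N$ choices), the number of its runs (at most $N/2$ choices), and the successive lengths. Thus $\sum_S\prod_iw_{r_i}\le\frac12N^2(89/120)^n$, and the bound follows. $\square$

\medskip
The proof also applies when the load is raised in finite steps. It even survives if the whole load is equalised over the survivors at each step, which is another possible reading of Ref.~\cite{dd}. In that case the fibers of $S$ breaking in one step pass out of $S$ at most the load with which they began the step. So $n\sigma$ in (\ref{cut}) is replaced by $\sum_{j<n}N\sigma/(N-j)\le(2\ln2)n\sigma$, and $\sigma_c>0.006$ whp.

We turn to the surviving fraction. Let $F$ be the set of failed fibers, broken or waiting, and let $\alpha=|F|/N$. In a stable state $\alpha=1-\rho$.

\medskip\noindent{\bf Theorem 2.} {\it For every $z$, whp, at all times before the last fiber breaks,
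\begin{equation}\label{mart}
\sigma\ge\frac1N\sum_{i\in F}(1-2t_i)+O(N^{-1/3}),
\end{equation}
with equality in stable states. Consequently all stable states satisfy
\begin{equation}\label{ceil}
\sigma\le\rho(1-\rho)+O(N^{-1/3}).
\end{equation}}
{\it Proof.} Fix the graph, and imagine each share being poured continuously onto its recipient. Given the past, the threshold of an unfailed fiber is uniform on $[x_i,1]$, so it fails with hazard $dx_i/(1-x_i)$. Consider
\[
M=\sum_{i\notin F}x_i-\sum_{i\in F}(1-2t_i).
\]
An increment $dx_i$ raises $M$ by $dx_i$, and a failure lowers it by $1-x_i$. Hence $M$ is a martingale. It starts at zero and has at most $N$ jumps, each of size at most one. By Doob's inequality, $\sup|M|\le N^{2/3}$ except with probability at most $N^{-1/3}$.

Now $N\sigma\ge\sum_{i\notin F}x_i$, with equality in stable states, which gives (\ref{mart}). The sum in (\ref{mart}) is largest when $F$ consists of the $\alpha N$ weakest fibers. It is then $N\alpha(1-\alpha)+O(N^{2/3})$ whp, uniformly in $\alpha$. $\square$

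\medskip
For large $N$, a bundle that survives at load $\sigma$ thus retains a fraction at least $\frac12(1-\sqrt{1-4\sigma})$ of its fibers. At $\sigma=0.173$ this exceeds $0.22$. Together with Theorem 1, this shows that $\rho$ jumps to zero from a value bounded away from zero. The sample average of $\rho$ equals the survival probability times a factor of order one. The law $\rho\sim N^{-1/2}$ fitted at the critical point in Ref.~\cite{dd} can therefore only reflect the survival probability.

We now come to the mean field behaviour. From here on we take $N\to\infty$ first and $z\to\infty$ afterwards. Thus an error $o(1)$ is one which, for any $\epsilon>0$ and all sufficiently large $z$, is whp below $\epsilon$, uniformly over the times considered. The letters $c,C$ denote positive absolute constants. Define $a(s)=s/(1-s)$ and
\begin{align}
v(\alpha)&=\int_0^\alpha a^2\,ds-\Big(\int_0^\alpha a\,ds\Big)^2\nonumber\\
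&=\frac{\alpha(2-\alpha)}{1-\alpha}+2\ln(1-\alpha)-[\alpha+\ln(1-\alpha)]^2 .\label{v}
\end{align}

\noindent{\bf Theorem 3.} {\it All stable states satisfy
\begin{equation}\label{eos}
\sigma=\rho(1-\rho)-\frac{v(1-\rho)}{z}+o(1/z),
\end{equation}
and
\begin{equation}\label{sc}
\sigma_c=\frac14-\frac{\frac54-\ln2-\ln^22}{z}+o(1/z)=\frac14-\frac{0.0764\ldots}{z}+o(1/z).
\end{equation}
The last stable state has $\rho_c=\frac12+o(z^{-1/2})$. For any fixed $b>0$,
\begin{equation}\label{beta}
\rho-\rho_c=(1+o(1))(\sigma_c-\sigma)^{1/2}\qquad\text{whenever }\sigma_c-\sigma\ge b/z .
\end{equation}}
The proof shows that the loss of strength is the variance of the load on a fiber, and then computes that variance.

\medskip\noindent{\it Step 1: revealing the graph.} We reveal the pairing as it is used, by means of random clocks as in Ref.~\cite{jl}. Give the $qN$ ends independent labels, uniform on $[0,1]$, and start a pointer at $\theta=0$. When a fiber breaks, first reveal which of its unpaired ends form loops. This fixes its share $y=x_i/k_i$. For each of its other unpaired ends, advance the pointer to the next label owned by an unbroken fiber, join the two ends, and deliver the share. The labels ahead of the pointer are exchangeable, so the pairing is uniform. The expected number of loops is bounded in $N$.

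Let $y(\theta)$ be the share being carried when the pointer is at $\theta$. Put $u=8/q$ and $\hat y=\min(y,u)$. For every fiber, broken or not, let $K_i$ be the number of its labels ahead of the pointer, and let
\[
W_i=f+\sum_{\text{labels }\ell\le\theta\text{ of }i}\hat y(\ell).
\]
An unbroken fiber has $K_i$ unpaired ends and load $x_i\ge W_i$. For a broken fiber, $W_i$ goes on recording shares that it does not receive.

Consider also an imaginary fiber with a fresh threshold $t$ and $q$ fresh labels, the realised function $\hat y$ being held fixed. Let $K,W$ be its values of $K_i,W_i$, and let $\E$ now denote the average over its threshold and labels. The mean and variance of $W$ are
\begin{equation}\label{mV}
m=f+q\int_0^\theta\hat y,\qquad V=q\Big[\int_0^\theta\hat y^2-\Big(\int_0^\theta\hat y\Big)^2\Big]\le\frac{64}q .
\end{equation}
The mean $m$ increases continuously. We follow the process up to the first time $T$ at which $m=\frac12+q^{-1/4}$, or $\theta=2/3$, or $3N/4$ fibers have broken. After $T$ we set $\hat y=0$.

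The \emph{mark} of an end is blank until the pointer passes its label $\ell$. It then becomes $\xi(\ell)$, which consists of $\hat y(\ell)$ and a yes/no flag determined by the past. The flag is specified in Step 4. The next lemma is a finite $N$ counterpart of the independence used in Ref.~\cite{bs}.

\medskip\noindent{\bf Lemma 2.} {\it Fix $q$ and a continuous function of a threshold and $q$ marks. Its average over the $N$ fibers differs from its average for the imaginary fiber by an amount tending to zero in probability as $N\to\infty$, uniformly in $\theta\le2/3$.}

\medskip\noindent{\it Proof.} By the Stone--Weierstrass theorem it suffices to treat a product $g(t)\prod_{j=1}^qh_j(\text{mark }j)$. Condition on all thresholds and use $\theta$ as time, so that $\xi(\theta)$ is predictable. Put $H_j=\int_0^\theta h_j(\xi(s))\,ds$. For the $j$th end of a fiber, with label $\ell$, define
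\[
I=\frac{\one_{\ell>\theta}}{1-\theta},\qquad Z=h_j(\xi(\ell))\one_{\ell\le\theta}-H_jI .
\]
An unpassed label is met at rate $1/(1-\theta)$. Hence $I$ and $Z$ are bounded martingales, starting at $1$ and $0$. Moreover $h_j(\text{mark})=Z+\nu_jI$, where $\nu_j=H_j+(1-\theta)h_j(\text{blank})$ is the average of $h_j$ for the imaginary fiber.

Expand the product over $j$ into $2^q$ terms. Martingales of different ends never jump together, so their products are martingales. After multiplying such a product by $g(t_i)$ and averaging over $i$, we have a martingale with at most $qN$ jumps of size $O(1/N)$. By Doob's inequality it stays close to its initial value. That value is zero unless every factor is an $I$. The one remaining term is $N^{-1}\sum_ig(t_i)\prod_j\nu_j$, as required. $\square$

\medskip
The convergence is uniform over bounded equicontinuous families, which accommodates the shifts $f$ and $m$. It extends to events such as $t\le W$, because $t$ has a bounded density. By Hoeffding's inequality, at any one time the fraction of fibers with
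\begin{equation}\label{hoef}
|W_i-m|>\epsilon\quad\text{or}\quad|K_i/q-(1-\theta)|>\epsilon
\end{equation}
is at most $Ce^{-cq\epsilon^2}$.

\medskip\noindent{\it Step 2: large shares and direct connections.} Let $L=\lceil q^{1/4}\rceil$. Write the load of each fiber, at time $T$ or at its break if that is earlier, as $x_i=W_i+R_i+B_i$. Here $R_i\le2Lu$ is the sum of $\min(y,u)$ over the first $L$ direct shares received from each side. The remainder $B_i$ consists of the excess $(y-u)_+$ of every share received, together with $\min(y,u)$ for the later direct shares.

A later direct share comes from a run of more than $L$ consecutive broken fibers. Let $N_L$ be the number of fibers in such runs at time $T$. Each fiber sends two direct shares, so
\begin{equation}\label{B}
\sum_iB_i\le\sum_{i\ \rm broken}(x_i-uk_i)_++2uN_L .
\end{equation}
Call a fiber good if it has no loop and, at time $T$, has $W_i\le0.6$ and $K_i\ge q/4$. By (\ref{hoef}), all but $Ce^{-cq}N$ fibers are good. A good broken fiber has $uk_i\ge2$, so $(x_i-uk_i)_+\le(B_i-1)_+$ for large $q$. Any other broken fiber has $W_i+R_i\le10$, so $(x_i-uk_i)_+\le B_i+10$. With $G=\sum_i\min(B_i,1)$, inequality (\ref{B}) gives
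\begin{equation}\label{G1}
G\le2uN_L+Ce^{-cq}N .
\end{equation}
Call a fiber strong if $t_i>0.7$, and let $N_s$ be the number of strong fibers that have failed by time $T$. A good one among them has $B_i\ge0.05$. Hence
\begin{equation}\label{G2}
N_s\le20G+Ce^{-cq}N .
\end{equation}
Cut the ring into blocks of $\lfloor L/3\rfloor$ sites. At least a third of any run longer than $L$ is covered by blocks lying inside it. In all but a fraction $Ce^{-cL}$ of the blocks, at least a fifth of the fibers are strong. Therefore
\begin{equation}\label{G3}
N_L\le15N_s+Ce^{-cL}N .
\end{equation}
Since $u\to0$, inequalities (\ref{G1})--(\ref{G3}) imply that $G$ and $N_s$ are at most $Ce^{-cL}N$. In particular, $B_i\le u$ for all but $N/q^2$ fibers. As $B_i$ only increases, these fibers satisfy
\begin{equation}\label{sand}
W_i\le x_i\le W_i+\kappa,\qquad\kappa=(2L+1)u=O(q^{-3/4}),
\end{equation}
until they break or time $T$ is reached.

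\medskip\noindent{\it Step 3: load and damage.} The set $F$ contains every fiber with $t_i\le W_i$. By (\ref{sand}) it contains at most $N/q^2$ fibers with $t_i>W_i+\kappa$. The event $W>1$ has probability at most $Ce^{-cq}$, and $W\le9$. Lemma 2 therefore gives $\alpha=m+O(\kappa)$ and
\begin{align*}
\frac1N\sum_{i\in F}(t_i-m)&=\E\int_0^W(t-m)\,dt+O\Big(\E\int_W^{W+\kappa}|t-m|\,dt\Big)+O(q^{-2})\\
&=\frac{V-m^2}2+O(q^{-5/4}).
\end{align*}
It follows that
\[
\frac1N\sum_{i\in F}(1-2t_i)=\alpha(1-\alpha)+(\alpha-m)^2-V+O(q^{-5/4}).
\]
By Theorem 2, at all times up to $T$,
\begin{equation}\label{key}
\sigma\ge\alpha(1-\alpha)-V+O(q^{-5/4}),
\end{equation}
with equality in stable states.

\medskip\noindent{\it Step 4: the variance.} Call a fiber \emph{typical} as long as no loop has been found on it, $B_i\le u$, and it has never satisfied (\ref{hoef}) with $\epsilon=q^{-1/5}$. Its status is frozen when it breaks. The quantities $W_i-f$ and $K_i$ are monotone in $\theta$, and $m-f$ has slope at most $8$. Applying (\ref{hoef}), with $\epsilon/2$, on a grid of $O(1/\epsilon)$ pointer values shows that only $o(1)N$ fibers become atypical by time $T$.

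Let $\tau$ be the broken fraction, so that $\tau\le\alpha\le0.6$, and let $\theta(\tau)$ be the pointer position. A typical fiber breaking at pointer position $\theta$ has received $q(\theta+o(1))$ random shares and sends $q(1-\theta+o(1))$. A typical unbroken fiber has received $q(\theta+o(1))$. Equating the numbers received and sent,
\[
(1-\tau)\theta(\tau)+\int_0^\tau\theta(s)\,ds=\int_0^\tau(1-\theta(s))\,ds+o(1).
\]
Thus $\delta(\tau)=\theta(\tau)-\tau$ obeys $(1-\tau)\delta+2\int_0^\tau\delta=o(1)$, and Gronwall's inequality gives $\theta=\tau+o(1)$. In particular $\theta<2/3$, so $T$ is the time at which $m=\frac12+q^{-1/4}$.

Next, let $m_0\le m$ be the value of $m$ in the most recent stable state. The load is constant during an avalanche and $m\le\frac12+o(1)$. Hence (\ref{key}) gives
\[
\sigma=m_0(1-m_0)+o(1)\le m(1-m)+o(1).
\]
The unbroken typical fibers alone show that $\sigma\ge(1-\tau)m-o(1)$. So $m(m-\tau)\le o(1)$. Since also $\tau\le\alpha=m+o(1)$, we conclude that
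\begin{equation}\label{same}
m,\ \alpha,\ \theta=\tau+o(1).
\end{equation}
A typical fiber therefore breaks with load $\theta+o(1)$, and its share satisfies $qy=a(\theta)+o(1)$.

Now flag the shares sent by atypical fibers, and let $\phi$ be the measure of the pointer values at which a flagged share is carried. By Lemma 2 the strong fibers own $(0.3\phi+o(1))qN$ flagged ends. At most $qN_s$ of these ends lie on broken fibers. Each of the others has actually received a flagged share, and there are only $o(1)qN$ such shares. Hence $\phi=o(1)$. As $q\hat y\le8$, equations (\ref{v}), (\ref{mV}) and (\ref{same}) give
\begin{equation}\label{V}
qV=v(\alpha)+o(1).
\end{equation}

\noindent{\it Step 5: the critical point.} At the moment when $m=1/2$ we have $\alpha=\frac12+O(\kappa)$. Then (\ref{key}) and (\ref{V}) give
\[
\sigma_c\ge\tfrac14-v(\tfrac12)/q-o(1/q).
\]
After time $T$ we have $\alpha\ge\frac12+\frac12q^{-1/4}$. By (\ref{ceil}), a stable state would then carry at most $\frac14-\frac15q^{-1/2}$, which is less than the load already reached. So all stable states occur before $T$. Equations (\ref{key}) and (\ref{V}) now prove (\ref{eos}), since $1/q=1/z+O(z^{-2})$.

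The function $v$ is Lipschitz on $[0,0.6]$, and $|\rho-\frac12|/z\le z^{-1/2}(\rho-\frac12)^2+z^{-3/2}$. Hence (\ref{eos}) can be written as
\[
\sigma=\tfrac14-v(\tfrac12)/z-(1+o(1))(\rho-\tfrac12)^2+o(1/z).
\]
Applying this to the last stable state and comparing with the lower bound on $\sigma_c$ gives (\ref{sc}) and $\rho_c=\frac12+o(z^{-1/2})$. Subtracting the formula for a general stable state then gives (\ref{beta}). $\square$

\medskip
Finally we consider the number $D(\Delta)$ of avalanches in which exactly $\Delta$ fibers break.

\medskip\noindent{\bf Theorem 4.} {\it For every fixed $\Delta\ge1$, with $a=a(\tau)$,}
\begin{equation}\label{av}
\frac{D(\Delta)}N=\frac{\Delta^{\Delta-1}}{\Delta!}\int_0^{1/2}(1-a)\,a^{\Delta-1}e^{-a\Delta}\,d\tau+o(1).
\end{equation}
The right side is the GLS distribution of Hemmer and Hansen \cite{hh}, which decays as $\Delta^{-5/2}$.

\medskip\noindent{\it Proof.} Reveal both the thresholds and the connections only as needed. Stop if any estimate above fails, which whp does not happen before $T$. Call a failure regular if it is caused by a share from a typical fiber landing on a typical fiber.

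A typical fiber breaking at stage $\tau$ sends $q(1-\tau+o(1))$ random shares of size $(a+o(1))/q$. By (\ref{same}), each lands on an unfailed typical fiber with conditional probability $1-o(1)$. That fiber then fails with probability $(a+o(1))/(q(1-\tau))$. Each of the two direct shares causes a regular failure with probability $O(1/q)$. Given the past, the number of regular failures caused by this break thus has mean $a+o(1)$, and its law is within $o(1)$ of the Poisson law of mean $a$.

Shares cause only $o(1)N$ other failures. Indeed, only $o(1)N$ fibers are ever atypical, and they send $o(1)qN$ shares. A share larger than $2u$ makes its recipient atypical. A smaller one makes a typical fiber fail with probability $O(1/q)$.

Between two stages $\tau_1<\tau_2\le\frac12$ there are $N(\tau_2-\tau_1+o(1))$ failures, by (\ref{same}). By the law of large numbers for martingales, $N(\int_{\tau_1}^{\tau_2}a\,d\tau+o(1))$ of them are caused by shares. The remaining $N(\int_{\tau_1}^{\tau_2}(1-a)\,d\tau+o(1))$ start avalanches. Only $o(1)N$ avalanches start after $\tau=\frac12$, by Step 5.

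At most $o(1)N$ avalanches involve an atypical fiber or an irregular failure caused by a share. Apart from these, the first $\Delta$ breaks of each avalanche can be coupled to a branching process with Poisson offspring of mean $a$, with conditional error probability $o(1)$. The total size of that process is $\Delta$ with the Borel probability $(a\Delta)^{\Delta-1}e^{-a\Delta}/\Delta!$. Summing over the avalanches, again by the law of large numbers for martingales, gives (\ref{av}). $\square$

\section{Conclusion}

We have analysed local load sharing on a ring with random connections. For $z=3$ the critical stress is non-zero in the thermodynamic limit, because every set of half the fibers has a boundary too strong to be overloaded by a small external load. The collapse is discontinuous, so the mean field exponent $1/2$ must refer to $\rho-\rho_c$ and not to $\rho$. For large $z$ the bundle follows the GLS curve up to a correction equal to the variance of the local load. This yields the exact $1/z$ term of the critical stress, the square root law, and the GLS avalanche distribution.

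For $z=3$ our bounds place $\sigma_c$ only between $0.009$ and $1/4$. They do not determine the numerical value $0.173$, and the expansion (\ref{sc}) should not be applied at so small a $z$. The exponents are established as $z\to\infty$. Whether they hold arbitrarily close to $\sigma_c$ at a fixed $z$ remains open.

\end{document}
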